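\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Hth}{\mathcal{H}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Triples of countable ordinals]{Triples of countable ordinals: Order types below $\omega^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study colourings of the triples of countable ordinals with red and blue in which the size of a red set is bounded by some natural number.
A long-standing conjecture says that every such colouring has blue sets of all countable order types, and this was known up to the type $\omega\cdot2+1$.
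We show that there are blue sets of every type below $\omega^3$, that is, $\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega^3$ and $n<\omega$.
This settles the first open case, $\omega\cdot2+2$, as well as the cases $\omega\cdot 3$ and $\omega^2$.
From $\omega^3$ onwards the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramsey's theorem finds an infinite homogeneous set in every finite colouring of the pairs, or of the triples, of natural numbers.
One of the oldest themes of infinite combinatorics is to ask how much more can be found when $\omega$ is replaced by $\omega_1$.
For pairs there is a complete answer: every finite colouring has homogeneous sets of all countable order types (Baumgartner and Hajnal~\cite{BH73}).

Triples have proved much more stubborn.
We write $\omega_1\to(\alpha,\beta)^3$ for the statement that, whenever the triples from $\omega_1$ are coloured red and blue, there is a set of order type $\alpha$ all of whose triples are blue or a set of order type $\beta$ all of whose triples are red.
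This holds for $\alpha=\beta=\omega+1$ (Erd\H{o}s and Rado~\cite{ER56}), but both $\omega_1\to(\omega+2,\omega)^3$ and $\omega_1\to(\omega_1,4)^3$ are false (see Jones~\cite{J18}).
What these examples leave open is the conjecture that
\[
\omega_1\to(\alpha,n)^3\qquad\text{for all }\alpha<\omega_1\text{ and }n<\omega .
\]
The problem goes back to~\cite{ER56}, and an account of it can be found in the survey of Hajnal and Larson~\cite{HL10}.

Progress has come in small steps.
Milner and Prikry proved the relation for $n=4$, first with $\alpha=\omega+m$ for finite $m$~\cite{MP86} and then with $\alpha=\omega\cdot2+1$~\cite{MP91}.
Jones extended these two results to all finite $n$ in~\cite{J07} and~\cite{J18} respectively.
To the best of our knowledge the last of these is the strongest result so far, so that even $\omega_1\to(\omega\cdot2+2,4)^3$ was undecided.
We will prove the following.

\begin{theorem}\label{thm:main}
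$\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega^3$ and all $n<\omega$.
\end{theorem}

The proof is carried out directly in ZFC, with no use of forcing or absoluteness.
It does not establish the whole conjecture, and we say at the end of the paper where it stops.

Our construction resembles the way in which Maker builds an infinite complete graph in the games of Bowler, Emde and Gut~\cite{BEG20}.
She cannot afford to commit herself to any finite part of it.
Instead she grows a tree of candidates, each with a reservoir of continuations too large for Breaker to spoil, and she balances her choices so that some candidate serves all colours at once.
Which candidates are actually used is decided afterwards by the pigeonhole principle.
We use no theorem from that paper; the analogy puts the colouring in the role of Breaker.
In Section~\ref{sec:basic} we set up a tree of candidates whose reservoirs are ultrafilters, and we show that the colour of a triple drawn from it depends only on how the choices leading to its two smaller elements were interleaved.
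In Section~\ref{sec:balancing} we balance each reservoir against everything that lies before it.
In Section~\ref{sec:heights} we build far more levels than we need and use the finite Ramsey theorem to decide which ones to keep.

Several of the tools have a history of their own.
Reflecting a point into an elementary submodel is a standard device in partition calculus (see Baumgartner, Hajnal and Todor\v{c}evi\'c~\cite{BHT93}), and it was combined with ultrafilters by Foreman and Hajnal~\cite{FH03}.
Classifying configurations by their interleaving, and then realising a given interleaving on a large finite set, is the method of Specker~\cite{S57} and Larson~\cite{L73}.
The nesting in Lemma~\ref{lem:left} is modelled on an argument of Erd\H{o}s and Milner~\cite{EM72}.

We conclude with some open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

For set-theoretic notions that are not defined here we refer to Jech~\cite{J03}.
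Throughout the paper we fix $n\geq3$ and a colouring of the triples from $\omega_1$ with red and blue.
A set is \emph{red} or \emph{blue} if all its triples have that colour.
We assume that there is no red set of size $n$.
Given $m\geq2$, our aim is to find a blue set of order type $\omega^2\cdot m$.
Since these ordinals are cofinal in $\omega^3$, this will prove Theorem~\ref{thm:main}.

A \emph{graph} is a set $L$ of pairs from $\omega_1$.
We write $yz$ for $\{y,z\}$ and put $L[\delta]:=\{y<\delta\colon y\delta\in L\}$.
By $r(L)$ we denote the largest size of a red set all of whose pairs lie in $L$.
Thus $r(L)<n$, and $r(L)\geq2$ if $L$ is not empty.

If $W$ is an ultrafilter and $f$ is a function with finite range on its underlying set, then $\lim_{x\to W}f(x)$ is the value that $f$ takes on a set in $W$.
We say that \emph{almost all} $x$ have some property if the set of such $x$ lies in $W$.

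Let $\Hth:=H((2^{\aleph_1})^+)$.
This set contains every ultrafilter on $\omega_1$.
Formulas are always evaluated in $(\Hth,\in)$.
A \emph{model} is a countable elementary submodel $M$ of $(\Hth,\in)$, and $\delta_M$ is the ordinal $M\cap\omega_1$.
Recall that every countable element of $M$ is a subset of $M$, and that everything definable from elements of $M$ belongs to $M$.
The words \emph{club} and \emph{stationary} refer to $[\Hth]^{\aleph_0}$.
The models that contain a given element and are closed under a given function form a club.
We will also use the pressing down lemma: if $f(M)\in M$ for all $M$ in a stationary set, then $f$ is constant on a stationary subset (see~\cite[Chapter 8]{J03}).

An ultrafilter on $\omega_1$ \emph{converges} to the model $M$ if it contains the set of ordinals below $\delta_M$, as well as every $A\subseteq\omega_1$ with $A\in M$ and $\delta_M\in A$.
Such sets $A$ are closed under finite intersections, and by elementarity each has an element below $\delta_M$.
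So for every model there is an ultrafilter converging to it.

\section{The basic construction}\label{sec:basic}

In this section $c\colon\omega_1^3\to\{0,1,2\}$ is an arbitrary function.
We will specify it in Section~\ref{sec:balancing}.

We begin with the candidates.
A \emph{node of height $0$} is a countable ordinal $\xi$, and we put $\delta(\xi):=\xi$.
A \emph{node of height $h+1$} is a triple $\nu=(M,\nu^-,W)$ with the following properties.
\begin{enumerate}[label={($\square$\arabic*)}]
\item\label{node:twin} $M$ is a model containing $c$, and $\nu^-$ is a node of height $h$, called the \emph{twin} of $\nu$.
If $h=0$ then $\nu^-=\delta_M$, and otherwise the first component of $\nu^-$ is again $M$.
\item\label{node:children} $W$ is an ultrafilter on the set of those nodes of height $h$ that belong to $M$.
We call these the \emph{children} of $\nu$.
\item\label{node:converge} Every formula with parameters in $M$ that holds of $\nu^-$ holds of almost all children of $\nu$.
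\end{enumerate}
We write $M(\nu):=M$, $W(\nu):=W$ and $\delta(\nu):=\delta_M$.
Note that $\delta(\nu^-)=\delta(\nu)$, while $\delta(\mu)<\delta(\nu)$ for every child $\mu$.
By~\ref{node:converge}, if $f$ takes values in $\{0,1,2\}$ and is definable with parameters in $M$, then
\begin{equation}\label{eq:twin}
\lim_{\mu\to W}f(\mu)=f(\nu^-).
\end{equation}
Nodes are elements of $\Hth$.
The functions to which we apply~\eqref{eq:twin} only read off components of nodes and take a fixed finite number of limits, so they are definable.

Descending from a node all the way to height $0$ gives an ultrafilter $U(\nu)$ on $\omega_1$.
For an ordinal this is the principal ultrafilter, and otherwise $A\in U(\nu)$ if and only if $A\in U(\mu)$ for almost all children $\mu$.
By~\ref{node:converge} and induction on the height, $U(\nu)$ converges to $M(\nu)$ whenever $\nu$ has positive height.

\medskip
Next we describe the order in which choices are made.
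A \emph{schedule of height $N$} builds a rooted tree in a sequence of at most $\omega$ many \emph{steps}.
It starts with the root alone, and each step gives some vertex a new child, to the right of its existing children.
We require that in the end every maximal branch has exactly $N$ edges.
The \emph{height} of a vertex is $N$ minus its distance from the root, and the leaves are ordered from left to right.

We picture each leaf as a \emph{token}, which starts at the root and moves along each edge of its branch at the step that creates this edge.
Two tokens \emph{separate} at the first step that moves only one of them, and the one that moves is always the left one.
If some tokens are moved together by consecutive steps until they reach height $h$, we say that they \emph{run to $h$}.

Consider three tokens and call them $1,2,3$ from left to right.
For each step that moves at least one of them, write down which of them it moves.
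The result is the \emph{word} of this triple.
It has length at most $3N$, and its \emph{letters} are among
\[
123,\quad 12,\quad 23,\quad 1,\quad 2,\quad 3 .
\]

Let $w$ be a sequence of letters and let $\bar\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be nodes such that the height of $\alpha_i$ is at least the number of letters of $w$ containing $i$.
We define the \emph{value} of $w$ at $\bar\alpha$ recursively by
\begin{align*}
\val(\emptyset;\bar\alpha)&:=c\bigl(\delta(\alpha_1),\delta(\alpha_2),\delta(\alpha_3)\bigr),\\
\val(Iw;\bar\alpha)&:=\lim_{\mu\to W(\alpha_{\min I})}\val(w;\bar\alpha[I\mapsto\mu]),
\end{align*}
where $\bar\alpha[I\mapsto\mu]$ arises from $\bar\alpha$ by replacing $\alpha_i$ with $\mu$ for every $i$ in the letter $I$.
Once a node $\rho$ of height $N$ has been fixed, we write $\val(w):=\val(w;\rho,\rho,\rho)$.

The point of these definitions is that all values can be realised simultaneously, even if there are infinitely many tokens.
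At any one step only finitely many demands are made, and each of them spoils only a negligible part of the reservoir.

\begin{theorem}\label{thm:realise}
Let $\rho$ be a node of height $N$.
For every schedule of height $N$ there is a strictly increasing map $\pi$ from its tokens to $\omega_1$ such that
\[
c(\pi(x),\pi(y),\pi(z))=\val(w)
\]
whenever $x<y<z$ are tokens with word $w$.
\end{theorem}

\begin{proof}
We follow the schedule and assign to each vertex $v$ a node $\nu_v$ of the same height, so that children are assigned to children.
After each step the following will hold.
\begin{enumerate}[label={($\blacksquare$\arabic*)}]
\item\label{real:order} If $u$ lies to the left of $v$, neither being an ancestor of the other, then $\delta(\nu_u)<\delta(\nu_v)$.
\item\label{real:value} If three tokens with word $w$ are at the vertices $v_1,v_2,v_3$, and $w'$ is the part of $w$ still to come, then $\val(w';\nu_{v_1},\nu_{v_2},\nu_{v_3})=\val(w)$.
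\end{enumerate}
The ordinals assigned to the leaves then give the map $\pi$.

\textbf{Initial step:}
We assign $\rho$ to the root.

\textbf{Recursion step:}
Suppose that the next step gives $u$ a new child $v$.
Each triple containing a token moved by this step makes a demand on $\nu_v$ through~\ref{real:value}.
By the definition of the value, almost all children of $\nu_u$ meet this demand.
The demand is determined by $w'$ and three existing vertices, so there are only finitely many different ones.

An existing vertex $u'$ to the left of $v$ lies to the left of $u$ or is a proper descendant of $u$.
In both cases $\delta(\nu_{u'})<\delta(\nu_u)$.
By~\ref{node:converge}, almost all children $\mu$ of $\nu_u$ therefore satisfy $\delta(\mu)>\delta(\nu_{u'})$.
An existing vertex to the right of $v$ lies to the right of $u$ and so causes no difficulty.
Hence almost all children of $\nu_u$ preserve~\ref{real:order} and~\ref{real:value}, and we let $\nu_v$ be one of them.
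\end{proof}

When we compute the value of a word, we may discard a negligible set of children at each limit.
This allows us to assume throughout the computation that the current nodes $\alpha_1,\alpha_2,\alpha_3$ satisfy the following:
\begin{equation}\label{eq:nested}
\parbox{0.8\textwidth}{if $i<j$, the tokens $i$ and $j$ have separated, and $\alpha_j$ has positive height, then $\alpha_i\in M(\alpha_j)$.}
\end{equation}
Indeed, at the moment of separation $\alpha_i$ becomes a child of $\alpha_j$.
When token $i$ moves later, it moves to an element of $M(\alpha_i)\subseteq M(\alpha_j)$.
When token $j$ moves to a positive height, the formula $\alpha_i\in M(\cdot)$ holds of the twin of $\alpha_j$, and hence of almost all its children.

We can now show that the timing of the largest element of a triple is irrelevant.
The \emph{reduced word} of a triple is obtained from its word by deleting all occurrences of the letter $3$.

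\begin{lem}\label{lem:commute}
Let $\rho$ be a node of height $N$.
\begin{enumerate}[label={(\alph*)}]
\item\label{comm:top} The word of a triple has the same value as its reduced word.
\item\label{comm:swap} Suppose that a reduced word has the form $uabv$, where $u$ contains the letter~$1$, $a$ consists of letters $23$, $b$ consists of letters $1$, and $v$ consists of letters $1$ and~$2$.
Then $\val(uabv)=\val(ubav)$.
\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{comm:top} we delete the letters $3$ one at a time, always taking the last one.
So consider $u3v$, where $v$ does not move token $3$.
After $u$, token $3$ has separated from both other tokens, so $\alpha_1,\alpha_2\in M(\alpha_3)$ by~\eqref{eq:nested}.
The function $f(\gamma):=\val(v;\alpha_1,\alpha_2,\gamma)$ is then definable with parameters in $M(\alpha_3)$, and it depends only on $\delta(\gamma)$.
By~\eqref{eq:twin},
\[
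\val(3v;\bar\alpha)=f(\alpha_3^-)=f(\alpha_3)=\val(v;\bar\alpha).
\]

For~\ref{comm:swap} we may assume that $a$ has length $k\geq1$.
After $u$ the current nodes are $(\alpha,\beta,\beta)$ with $\alpha\in M(\beta)$.
Let $\beta'$ be obtained from $\beta$ by passing to the twin $k$ times.
It has positive height, since token $2$ still has to separate from token $3$.
All the twins involved have the model $M(\beta)$.
So $k$ applications of~\eqref{eq:twin} show that, for $f$ definable with parameters in $M(\beta)$, the limit of $f$ along $k$ steps from $\beta$ is $f(\beta')$.
As $\alpha$ and all its descendants belong to $M(\beta)$, it follows that $\val(abv;\alpha,\beta,\beta)$ and $\val(bav;\alpha,\beta,\beta)$ are both equal to $\val(bv;\alpha,\beta',\beta')$.
\end{proof}

\section{Balancing}\label{sec:balancing}

We now choose $c$ and $\rho$.
We would like the pairs $yz$ that form a red triple with some given earlier point to be negligible in each reservoir.
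To achieve this we first pass to a graph in which red sets are as small as possible.
For this we need a notion of largeness for graphs that survives the addition of further levels to our nodes.

A \emph{field} is a function $V$ on a stationary set of models which assigns to each model $M$ an ultrafilter $V_M$ converging to $M$.
A field $V'$ \emph{refines} $V$ if $\dom V'\subseteq\dom V$ and, for every $M\in\dom V'$ and $A\in V'_M$, there is some $M'\in\dom V$ with $M'\in M\cup\{M\}$ and $A\in V_{M'}$.
This relation is reflexive and transitive, and the restriction of a field to a stationary set refines it.

A graph $L$ \emph{occurs} in $V$ if there are $M,M'\in\dom V$ with $M'\in M$ and $L[\delta_M]\in V_{M'}$.
Note that a graph which occurs in a refinement of $V$ also occurs in $V$.
We call $L$ \emph{persistent} in $V$ if it occurs in every refinement of $V$.
For example, the complete graph is persistent in every field, because every stationary set contains models $M'\in M$.

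\begin{lem}\label{lem:remove}
If $L$ is persistent in $V$ and $D$ is not persistent in any field, then $L\setminus D$ is persistent in $V$.
\end{lem}

\begin{proof}
Let $V'$ refine $V$.
There is a refinement $V''$ of $V'$ in which $D$ does not occur.
Since $L$ occurs in $V''$ and the values of $V''$ are ultrafilters, $L\setminus D$ occurs in $V''$.
So it occurs in $V'$.
\end{proof}

For the rest of the paper we fix a field $V$ and a graph $L$ that is persistent in $V$, choosing this pair so that $r(L)$ is as small as possible.
We define
\[
c(x,y,z):=\begin{cases}
2&\text{if }yz\notin L,\\
1&\text{if }x<y<z,\ \{x,y,z\}\text{ is red and }xy,xz,yz\in L,\\
0&\text{otherwise.}
\end{cases}
\]
The \emph{link} of an ultrafilter $F$ on $\omega_1$ is the graph
\[
D_F:=\Bigl\{yz\colon y<z\text{ and }\lim_{x\to F}c(x,y,z)=1\Bigr\}.
\]

\begin{lem}\label{lem:links}
For any ultrafilters $F_1,\dots,F_k$ on $\omega_1$, the graph $L\setminus(D_{F_1}\cup\dots\cup D_{F_k})$ is persistent in $V$.
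\end{lem}

\begin{proof}
By Lemma~\ref{lem:remove} it suffices to show that a link $D_F$ is not persistent in any field.
This is clear if $D_F$ is empty.
Otherwise let $K$ be a red set of size $r(D_F)\geq2$ whose pairs lie in $D_F$.
There is some $x$ with $c(x,y,z)=1$ for all $y<z$ in $K$.
Then $K\cup\{x\}$ is a larger red set whose pairs lie in $L$.
So $r(D_F)<r(L)$, and the claim follows from the choice of $L$.
\end{proof}

We declare all nodes of height at most $1$ to be \emph{balanced}.
A node $\nu$ of larger height is \emph{balanced} if almost all its children are balanced and
\begin{equation}\label{eq:balanced}
(L\setminus D_F)[\delta(\nu)]\in U(\nu)\quad\text{for every ultrafilter }F\in M(\nu)\text{ on }\omega_1 .
\end{equation}

Before showing that such nodes exist, we explain the role of refinements.
Condition~\eqref{eq:balanced} concerns the whole descent from $\nu$ to height $0$.
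When we come to choose $W(\nu)$, however, all the lower levels have been fixed and only the first step of this descent is still free.
Persistence guarantees that this one step suffices, whatever was done on the lower levels.

\begin{theorem}\label{thm:balanced}
There are balanced nodes of every finite height.
\end{theorem}

\begin{proof}
For every $h\geq1$ we construct a stationary set $S_h$ of models and nodes $\nu^h_M$ for $M\in S_h$ such that
\begin{enumerate}[label={($\blacktriangle$\arabic*)}]
\item\label{bal:node} $\nu^h_M$ is a balanced node of height $h$ with model $M$, and
\item\label{bal:field} the field $M\mapsto U(\nu^h_M)$ on $S_h$ refines $V$.
\end{enumerate}

\textbf{Initial step:}
Let $S_1$ consist of those $M\in\dom V$ that contain $c$.
We set $\nu^1_M:=(M,\delta_M,W)$, where $W$ is the restriction of $V_M$ to the ordinals below $\delta_M$.
A formula with parameters in $M$ defines a subset of $\omega_1$ that belongs to $M$, so~\ref{node:converge} holds because $V_M$ converges to $M$.
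Since $U(\nu^1_M)=V_M$, we have~\ref{bal:node} and~\ref{bal:field}.

\textbf{Recursion step:}
Let $S$ be the stationary set of those $M\in S_h$ that contain $\nu^h_{M'}$ for every $M'\in S_h\cap M$.
For $M\in S$ we consider the following subsets of $\{\nu^h_{M'}\colon M'\in S_h\cap M\}$:
\begin{itemize}
\item for each formula $\varphi$ with parameters in $M$ that holds of $\nu^h_M$, the set of those $\mu$ of which $\varphi$ holds;
\item for each ultrafilter $F\in M$ on $\omega_1$, the set of those $\mu$ with $(L\setminus D_F)[\delta_M]\in U(\mu)$.
\end{itemize}
Let $S_{h+1}$ be the set of those $M\in S$ for which this family has the finite intersection property.

We claim that $S\setminus S_{h+1}$ is not stationary.
For a model $M$ in this set the failure is witnessed by a single formula $\varphi$, its parameters and finitely many ultrafilters $F_1,\dots,F_k$.
These data can be coded by one element of $M$.
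If $S\setminus S_{h+1}$ were stationary, then by pressing down the same data would serve for all models in some stationary subset $T$.
By Lemma~\ref{lem:links} and~\ref{bal:field}, the graph $L':=L\setminus(D_{F_1}\cup\dots\cup D_{F_k})$ occurs in the restriction of $M\mapsto U(\nu^h_M)$ to $T$.
So there are $M,M'\in T$ with $M'\in M$ and $L'[\delta_M]\in U(\nu^h_{M'})$.
Moreover $\varphi$ holds of $\nu^h_{M'}$, because $M'\in T$.
Thus $\nu^h_{M'}$ lies in the intersection that was supposed to be empty for $M$, a contradiction.

Hence $S_{h+1}$ is stationary.
For $M\in S_{h+1}$ we extend the family above to an ultrafilter $W$ on the nodes of height $h$ in $M$, and we set $\nu^{h+1}_M:=(M,\nu^h_M,W)$.
The sets of the first kind ensure~\ref{node:converge}, and those of the second kind ensure~\eqref{eq:balanced}.
Almost all children are of the form $\nu^h_{M'}$ with $M'\in S_h\cap M$.
They are therefore balanced, which gives~\ref{bal:node}.
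For the same reason the new field refines the previous one, which gives~\ref{bal:field}.
\end{proof}

Balancing already determines the values of many words.

\begin{lem}\label{lem:easy}
Let $\rho$ be a balanced node of height $N$, and let $w$ be the reduced word of a triple whose tokens $2$ and $3$ separate at a vertex of height at least $2$.
\begin{enumerate}[label={(\alph*)}]
\item\label{easy:two} We have $\val(w)\neq2$.
\item\label{easy:zero} If the letter $12$ does not appear in $w$ and all letters $2$ are consecutive, then $\val(w)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In computing $\val(w)$ we may assume that the node $\nu$ at which tokens $2$ and $3$ separate is balanced.
As $w$ is reduced, token $3$ stays at $\nu$, and the remaining moves of token $2$ together amount to a limit along $U(\nu)$.

Whether $c(x,y,z)=2$ does not depend on $x$.
By~\eqref{eq:balanced}, almost all $y$ in the sense of $U(\nu)$ satisfy $y\delta(\nu)\in L$.
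This proves~\ref{easy:two}.

In the situation of~\ref{easy:zero}, token $1$ has separated from the others before the first letter $2$.
By~\eqref{eq:nested} its node $\alpha$ at that moment belongs to $M(\nu)$, and hence so does $F:=U(\alpha)$.
The rest of $w$ consists of all letters $2$, followed by the remaining letters $1$, if there are any.
So its value is
\[
\lim_{y\to U(\nu)}\ \lim_{x\to F}\ c(x,y,\delta(\nu)).
\]
By~\eqref{eq:balanced}, almost all $y$ satisfy $y\delta(\nu)\in L\setminus D_F$.
For these $y$ the inner limit is neither $2$ nor $1$.
\end{proof}

\section{Choosing the heights}\label{sec:heights}

For the remaining words we will argue that a value of $1$ could be reproduced on all triples of an $n$-element set.
This requires some freedom to change the heights at which the tokens pause.

We split a reduced word into maximal blocks of equal letters, which we call its \emph{runs}.
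We write $I_h$ for a run of letters $I$ that ends at height $h$, and we call the numbers $h$ that appear in this way the \emph{heights} of the word.
For example,
\[
123_p\;1_q\;2_q\;1_0\;2_0
\]
says that all three tokens run to $p$, then tokens $1$ and $2$ run to $q$ one after the other, and then they run to $0$ in the same order.
Two reduced words are \emph{similar} if one is obtained from the other by applying to its heights a strictly increasing map that fixes $0$.

Given $Z\subseteq\{2,\dots,N-1\}$, we call a reduced word \emph{regular} if it begins with the letter $123$ and has at most six positive heights, all of which lie in $Z$.
Such a word has at most $14$ runs, since each run takes token $1$ or token $2$ to a new height.
So the number of similarity classes is bounded independently of $N$.

Colour each set of at most six positive heights by listing, for each similarity class, the value of the word in that class with exactly these positive heights, if there is one.
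By the finite Ramsey theorem and Theorem~\ref{thm:balanced}, we can fix $N$, a balanced node $\rho$ of height $N$ and a set $Z$ of size $5n+3m$ such that
\begin{equation}\label{eq:similar}
\text{similar regular words have the same value.}
\end{equation}

We first show that certain regular words have value $0$, and then give a schedule for $\omega^2\cdot m$ that needs no others.
We describe schedules by saying which tokens run to which heights.
In each case the tokens leave every vertex in order from left to right, as they must.

\subsection{Words that would yield a red set}

Let $w$ be a regular word.
Suppose that there is a schedule with $n$ tokens in which the reduced word of every triple is regular and similar to $w$.
If $\val(w)=1$, then~\eqref{eq:similar}, Lemma~\ref{lem:commute}\ref{comm:top} and Theorem~\ref{thm:realise} give a red set of size $n$, which does not exist.
Also $\val(w)\neq2$ by Lemma~\ref{lem:easy}\ref{easy:two}.
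So in order to prove that $\val(w)=0$ it suffices to exhibit such a schedule.

\begin{lem}\label{lem:left}
Every regular word containing the letter $12$ has value $0$.
\end{lem}

\begin{proof}
Such a word has the form $123_s\,12_t\,v$, where $v$ consists of letters $1$ and $2$ and begins with $1$.
Let $Y$ be the set of its positive heights other than $s$, so that $|Y|\leq5$ and $t=\max Y$.
Choose subsets $Y_2,\dots,Y_n$ of $Z$ of size $|Y|$, each lying entirely below the next.
Let $t_j:=\max Y_j$, and let $v_j$ be obtained from $v$ by replacing the heights in $Y$ with the corresponding ones in $Y_j$.

For $j=2,\dots,n$ we define a procedure $\Sigma_j$ that takes tokens $1,\dots,j$ from a common vertex of height $t_j$ down to height $0$.
It follows $v_j$, with tokens $1,\dots,j-1$ together in the role of token $1$ and with token $j$ in the role of token $2$.
There is one change if $j>2$: the last run of tokens $1,\dots,j-1$ stops at height $t_{j-1}$ and is immediately followed by the whole of $\Sigma_{j-1}$.
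In our schedule all $n$ tokens run to $t_n$ and then carry out $\Sigma_n$.

Consider tokens $i<j<k$.
All three stay together down to height $t_k$, and tokens $i$ and $j$ stay together down to height $t_j$.
After that they follow $v_j$, since token $j$ does not move during $\Sigma_{j-1}$.
So their reduced word is $123_{t_k}\,12_{t_j}\,v_j$, which is similar to the given one.
\end{proof}

\begin{lem}\label{lem:right}
The following words have value $0$ whenever their positive heights lie in $Z$:
\begin{enumerate}[label={(\Alph*)}]
\item\label{word:A} $123_p\;1_q\;2_q\;1_0\;2_0$, where $q<p$;
\item\label{word:B} $123_s\;1_p\;23_t\;2_u\;1_0\;2_0$, where $p<u<t<s$;
\item\label{word:C} $123_s\;1_p\;23_t\;2_u\;1_q\;2_0\;1_0$, where $q<p<u<t<s$.
\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{word:A}, all tokens run to $p$.
Then tokens $1,\dots,n$ run to $q$ one after the other, and finally they run to $0$ in the same order.
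Every triple has the given reduced word.

For the other two words we choose heights
\[
q_1<\dots<q_n<p_1<\dots<p_n<s_n<\dots<s_1
\]
in $Z$.
Both schedules open in the same way: for $i=1,\dots,n$ in turn, tokens $i,\dots,n$ run together to $s_i$ and then token $i$ runs to $p_i$.
The reduced word of tokens $i<j<k$ thus begins with
\[
123_{s_i}\;1_{p_i}\;23_{s_j}\;2_{p_j},
\]
and we have $q_i<p_i<p_j<s_j<s_i$.

For~\ref{word:B}, tokens $1,\dots,n$ now run to $0$ in this order, which appends $1_0\,2_0$.
For~\ref{word:C}, token $i$ runs to $q_i$ for $i=1,\dots,n$ in turn, and then the tokens run to $0$ in the reverse order $n,\dots,1$.
Token $i$ does not move between the last two runs of token $j$, so this appends $1_{q_i}\,2_0\,1_0$.
\end{proof}

\subsection{The blue set}

We call the following the \emph{main schedule}.
Its tokens are the triples $(b,i,j)$ with $1\leq b\leq m$ and $i,j<\omega$, ordered lexicographically, so they have order type $\omega^2\cdot m$.
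The tokens with first coordinate $b$ form \emph{block} $b$, and the tokens with given first and second coordinates form a \emph{row}.
We choose heights
\[
q_1<p_1<q_2<p_2<\dots<q_m<p_m<s_2<\dots<s_m
\]
in $Z$.

First, for $b=m,m-1,\dots,2$ in turn, blocks $1,\dots,b$ run together to $s_b$.
Next, for $b=1,\dots,m$ in turn, block $b$ runs to $p_b$.
After this finite opening we go through a list of all rows and all tokens in order type $\omega$.
In this list every row precedes its own tokens and the next row of its block, and every token precedes the next token of its row.
When a row of block $b$ comes up, its tokens run together from $p_b$ to $q_b$.
When a token of block $b$ comes up, it runs from $q_b$ to $0$.

It may help to see why both this section and the previous one are needed.
Suppose that $y$ and $z$ lie in the same row and $x$ lies in an earlier row of the same block.
Then $x$ may be waiting at the very height at which $y$ and $z$ separate.
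The schedules of Lemma~\ref{lem:right} do not reproduce this coincidence, and it is here that we rely on balancing.
Between different blocks no such coincidence arises, because each block has heights of its own.

\begin{theorem}\label{thm:schedule}
The reduced word of every triple in the main schedule has value $0$.
\end{theorem}

\begin{proof}
Let $x<y<z$ be tokens with reduced word $w$.
The positive heights of $w$ are among the two heights at which $x$ and $y$, and $y$ and $z$, separate, and the heights $p_b$ and $q_b$ belonging to the blocks of $x$ and of $y$.
So $w$ is regular.

If $w$ contains the letter $12$, then Lemma~\ref{lem:left} applies.
If it does not and its letters $2$ are consecutive, then Lemma~\ref{lem:easy}\ref{easy:zero} applies.
So suppose that $12$ does not appear and that the letters $2$ are not consecutive.

As $12$ does not appear, $y$ and $z$ lie in the same block $b$.
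They lie in different rows, since otherwise the letters $2$ would all come from the single run of $y$ from $q_b$ to $0$.
Using again that $12$ does not appear, we see that $x$ does not lie in the row of $y$.
After the opening, each of $x$ and $y$ runs twice, once with its row and once alone.
By assumption, $x$ runs at least once between the two runs of $y$.

\textbf{Case 1:} $x$ lies in block $b$.
Then the row of $x$ runs before the row of $y$, so the final run of $x$ comes between the two runs of $y$.
Thus $w$ is the word~\ref{word:A} with $p=p_b$ and $q=q_b$.

\textbf{Case 2:} $x$ lies in a block $a<b$.
Put $s:=s_b$, $t:=p_b$, $u:=q_b$, $p:=p_a$ and $q:=q_a$, so that $q<p<u<t<s$.
The opening contributes $123_s\,1_p\,23_t$.
Between the two runs of $y$ come both runs of $x$, only the first, or only the second.
Accordingly $w$ is one of
\begin{gather*}
123_s\;1_p\;23_t\;2_u\;1_0\;2_0,\\
123_s\;1_p\;23_t\;2_u\;1_q\;2_0\;1_0,\\
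123_s\;1_p\;23_t\;1_q\;2_u\;1_0\;2_0.
\end{gather*}
The first two are the words~\ref{word:B} and~\ref{word:C}.
By Lemma~\ref{lem:commute}\ref{comm:swap}, the third has the same value as $123_s\,1_q\,23_t\,2_u\,1_0\,2_0$, which is again of the form~\ref{word:B}.

In both cases $\val(w)=0$ by Lemma~\ref{lem:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:realise} to $\rho$ and the main schedule.
By Lemma~\ref{lem:commute}\ref{comm:top} and Theorem~\ref{thm:schedule}, this gives a set $X\subseteq\omega_1$ of order type $\omega^2\cdot m$ such that $c(x,y,z)=0$ for all $x<y<z$ in $X$.
Let $X':=X\setminus\{\min X\}$, which has the same order type.
For $y<z$ in $X'$ we have $c(\min X,y,z)\neq2$, so all pairs from $X'$ lie in $L$.
A red triple in $X'$ would therefore receive the value $1$ under $c$.
Hence $X'$ is blue.
\end{proof}

\section{Open problems}\label{sec:open}

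The conjecture from the introduction now begins with the following case.

\begin{question}
Does $\omega_1\to(\omega^3,4)^3$ hold?
\end{question}

The natural schedule for $\omega^3$ has infinitely many blocks, so they can no longer be given heights of their own.
If they all use the same heights $q<p<s$, then the word
\[
123_s\;1_p\;2_q\;1_q\;2_0\;1_0
\]
appears.
Its letters $2$ are not consecutive, so Lemma~\ref{lem:easy}\ref{easy:zero} does not apply, and it is not covered by Lemma~\ref{lem:left} or Lemma~\ref{lem:right} either.
A stronger form of balancing, which takes into account the places where the middle token pauses, might deal with this word and with longer ones.

\begin{question}
Does $\omega_1\to(\alpha,n)^3$ hold for all $\alpha<\omega^\omega$ and $n<\omega$?
\end{question}

Finally, Erd\H{o}s and Rado~\cite{ER56} studied the same relation for the order type of the real line, and the theorem of Baumgartner and Hajnal holds for every linear order that is not a countable union of sets without infinite increasing sequences~\cite{BH73}.
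Our use of stationary sets is specific to $\omega_1$.

\begin{question}
Does Theorem~\ref{thm:main} remain true if $\omega_1$ is replaced by the real line, or by any linear order of the kind just described?
\end{question}

\end{document}
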